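\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title[A short proof of Bogomolov-Sommese vanishing for surface pairs]{A short proof of Bogomolov-Sommese vanishing for surface pairs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

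\begin{document}

\begin{abstract}
We give a short proof of Kawakami's Bogomolov-Sommese vanishing theorem for log canonical surface pairs in positive characteristic. The proof uses neither the classification of klt del Pezzo surfaces of Picard rank one nor any boundedness theorem. It recovers the optimal bounds $p>5$ and $p>3$ in Iitaka dimensions $-\infty$ and one, and it gives the explicit bound $p>19$ in Iitaka dimension zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In characteristic zero, a rank one sheaf of logarithmic differential forms cannot be too positive. This principle goes back to Bogomolov \cite{Bog}, and for singular pairs it takes the following form.

\begin{thm}[\textup{\cite[Corollary 1.3]{Gra15}}]\label{overC}
If $(X,B)$ is a projective log canonical (lc) pair over $\C$ and $D$ is a $\Z$-divisor with $\kappa(X,D)>i$, then
\begin{equation}\label{BSV}
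H^0(X,(\Omega_X^{[i]}(\log\lfloor B\rfloor)\otimes\sO_X(-D))^{**})=0.
\end{equation}
\end{thm}

In every positive characteristic there are surface pairs violating \eqref{BSV} (see \cite{Ray}, \cite{Lan}). Kawakami \cite[Theorem 1.2]{Kaw} showed that in large characteristic all of them have $K_X+\lfloor B\rfloor$ big. The aim of this paper is a simpler proof of his theorem, in the following form.

\begin{thm}\label{main}
Let $(X,B)$ be a projective lc surface pair over an algebraically closed field of characteristic $p>0$. Assume one of the following.
\begin{enumerate}
\item[\textup{(1)}] $\kappa(X,K_X+\lfloor B\rfloor)=-\infty$ and $p>5$.
\item[\textup{(2)}] $\kappa(X,K_X+\lfloor B\rfloor)=0$ and $p>19$.
\item[\textup{(3)}] $\kappa(X,K_X+\lfloor B\rfloor)=1$ and $p>3$.
\end{enumerate}
Then \eqref{BSV} holds for all $\Z$-divisors $D$ with $\kappa(X,D)>i$. The bounds in \textup{(1)} and \textup{(3)} are optimal.
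\end{thm}

In case (2), the hypothesis in \cite{Kaw} is that $p$ exceeds the largest Gorenstein index of a klt Calabi-Yau surface over an arbitrary algebraically closed field. Index $19$ occurs over $\C$ by \cite[Theorem C]{Bla}, so Theorem \ref{main} contains the whole of \cite[Theorem 1.2]{Kaw}.

The original proof has three substantial inputs. The first is the logarithmic liftability of klt del Pezzo surfaces of Picard rank one for $p>5$, which Lacini \cite{Lac} obtained by classifying these surfaces. (Palka and Pe{\l}ka \cite{PP} approach the classification in another way.) The second is a twisted form of Graf's extension theorem \cite{Gra21}, proved by going through the list of lc singularities. The third is a uniform bound on the index of klt Calabi-Yau surfaces, which is derived from boundedness and ACC theorems. Bernasconi, Witaszek and Xu \cite[Proposition 3.1]{BWX} have recently shown that this index is prime to $p$ for $p>37$, again using the liftability of log del Pezzo pairs.

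We use none of these inputs. Our tools are the minimal model program and abundance for surfaces, Hara's vanishing theorem (Theorem \ref{Hara}), and the classical theory of smooth surfaces.

The main point is the del Pezzo case. In a counterexample whose minimal resolution has the smallest possible Picard rank, every exceptional curve is invariant under the offending one-form. A single smooth rational curve crossing the exceptional divisor at most twice then gives a contradiction. Proposition \ref{curves} finds such a curve, or one of two equally good substitutes, by the Riemann-Roch theorem. The extension theorem follows in a few lines from one inequality on boundary curves (Lemma \ref{key}). For a Calabi-Yau surface whose index is divisible by $p$, we do not bound the index, but study the zeros of the closed one-form that the index produces.

Several ideas are borrowed. The reduction by the minimal model program, Lemma \ref{fibration}, the statement of Proposition \ref{extension}, the use of Hara's theorem and the rank count on K3 surfaces come from \cite{Kaw}. Taking residues along the steps of a minimal model program is the method of \cite{Gra21}, and Lemma \ref{residue} (2) is the Camacho-Sad formula \cite{CS} modulo $p$. Extracting one curve and contracting the other extremal ray is the basic move of Keel and McKernan \cite{KM}. Curves of minimal anticanonical degree and the divisor $K+2C+R_1+R_2+R_3$ in Proposition \ref{curves} come from the work of Zhang \cite{Zha} and Gurjar-Zhang \cite{GZ}, which builds on that of Miyanishi and Tsunoda. See also \cite{HK} for these and for the discriminant test at the end of that proof.

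\begin{notation}
Surfaces are normal and projective over an algebraically closed field $k$ of characteristic $p>0$, and curves are integral. Pullbacks and intersection numbers of Weil divisors are taken in Mumford's sense. We write $\det\Gamma$ for the absolute value of the determinant of the intersection matrix of a reduced divisor $\Gamma$. For singularities of pairs we follow \cite{Kol}. We freely use the contraction theorem, the minimal model program (MMP), dlt blow-ups and abundance for lc surface pairs \cite{Tan14}, \cite{Tan18}. In Sections \ref{sec:pre}--\ref{sec:CY}, the boundary $B$ is reduced.
\end{notation}

\section{Preliminaries}\label{sec:pre}
\subsection{The divisor of a rational one-form}
Fix a non-zero rational one-form $\omega$ on a surface $X$. We regard it as a form on every birational model of $X$.

\begin{defn}
Let $L(X,B)$ be the divisor of $\omega$ as a rational section of $\Omega^{[1]}_X(\log B)$. Its coefficient at a curve $C$ with local equation $u$ is the largest $m$ such that $u^{-m}\omega$ lies in $\Omega_X(\log B)$ at the generic point of $C$. We call $C$ \textit{invariant} if, for $B=0$, this form $u^{-m}\omega$ pulls back to zero on $C$.
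\end{defn}

Multiplying $\omega$ by a rational function changes neither the invariant curves nor the linear equivalence class of $L(X,B)$. A non-zero element of \eqref{BSV} with $i=1$ is a form with $L(X,B)\geq D$. Our goal is therefore to show that $L(X,B)$ is never big. The following facts are immediate from the definition.
\begin{itemize}
\item A component $C$ of $B$ is invariant if and only if a local generator of $\sO_X(L(X,B))\,\omega$ has non-zero residue along $C$.
\item For $C\not\subset B$, the divisor $L(X,B+C)$ equals $L(X,B)+C$ if $C$ is invariant, and $L(X,B)$ if it is not.
\item For a birational morphism $g\colon X\to X'$ we have $g_*L(X,B)=L(X',g_*B)$. Hence bigness of $L$ is preserved by birational contractions.
\item If $(X,B)$ is log smooth and $L=L(X,B)$, there is an exact sequence
\begin{equation}\label{seq}
0\to\sO_X(L)\xrightarrow{\ \omega\ }\Omega_X(\log B)\xrightarrow{\wedge\omega}\sO_X(K_X+B-L).
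\end{equation}
\end{itemize}

\begin{lem}\label{residue}
Set $L=L(X,B)$.
\begin{enumerate}
\item[\textup{(1)}] Let $C$ be a component of $B$ along which $(X,B)$ is log smooth. If $C$ is invariant, then $L\cdot C\leq0$. If not, then $L\cdot C\leq(K_X+B)\cdot C$.
\item[\textup{(2)}] Let $\Gamma\leq B$ be a tree of invariant rational curves along which $(X,B)$ is log smooth. Assume that $L\cdot R=0$ for all components $R$ of $\Gamma$, and that no invariant component of $B-\Gamma$ meets $\Gamma$. Then $p$ divides $\det\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The sheaf $\sO_C(L)$ injects into the middle term of the residue sequence
\[
0\to\sO_C(K_X+B)\to\Omega_X(\log B)|_C\to\sO_C\to0.
\]
It injects into the last term if $C$ is invariant, and into the first term otherwise.

(2) The line bundle $\sO_\Gamma(L)$ is trivial. A generator is a section $s$ of $\Omega_X(\log B)|_\Gamma$ whose residue along each $R\subset\Gamma$ is a constant $a_R\in k^\times$. Fix $R$, and choose a rational function $u$ with $\divi u=R+A$, where $\Supp A$ does not contain $R$ and avoids $R\cap(B-R)$. Then $s-a_R\,du/u$ is a rational one-form on $R$. Its residue at $R\cap R'$ is $a_{R'}$ for $R'\subset\Gamma-R$, and zero for $R'\subset B-\Gamma$. The other residues add up to $-a_RA\cdot R=a_RR^2$. By the residue theorem, the vector $(a_R)$ lies in the kernel of the intersection matrix of $\Gamma$ over $k$.
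\end{proof}

\begin{lem}[cf.~\textup{\cite[Section 4]{Kaw}}]\label{fibration}
Let $p>3$, and let $g\colon X\to Z$ be a morphism onto a curve with $g_*\sO_X=\sO_Z$. If $(K_X+B)\cdot F\leq0$ for a general fiber $F$, then $L(X,B)$ is not big.
\end{lem}
\begin{proof}
The fiber $F$ is integral of arithmetic genus at most one, so it is smooth because $p>3$ (\cite[Chapter 7]{Bad}). It meets $B$ transversally because $B\cdot F\leq2<p$. Lemma \ref{residue} (1) gives $L(X,B)\cdot F=L(X,B+F)\cdot F\leq0$.
\end{proof}

\subsection{Minimal resolutions and liftability}\label{sec:minres}
When $X$ is klt, we write $f\colon S\to X$ for the minimal resolution and set $\Delta=\Exc(f)$. This is an snc divisor whose connected components are trees of rational curves. For a component $R$ of $\Delta$, define $n_R\geq2$ and $e_R\in[0,1)$ by
\[
n_R=-R^2,\qquad K_S+\sum e_RR=f^*K_X.
\]
Adjunction gives
\begin{equation}\label{coeff}
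n_Re_R=n_R-2+\sum_{R'\text{ adjacent to }R}e_{R'},\qquad\text{and so}\qquad e_R\geq1-\frac{2}{n_R}.
\end{equation}
A connected component of $\Delta$ is \textit{Du Val} if it consists of $(-2)$-curves. We have $e_R=0$ exactly on these components. The determinant of $A_m$ is $m+1$, and the other Du Val types have determinant at most four.

If $\kappa(S,K_S)=-\infty$, and either $\rho(X)=1$ or $K_X\equiv0$, then $S$ is rational. Indeed, a general fiber $F$ of a ruling over an irrational curve would be disjoint from $\Delta$, and would give a curve on $X$ with $F^2=0$ and $K_X\cdot F=-2$.

The obstruction to lifting a log smooth pair $(S,\Delta)$ to $W_2(k)$ lies in $H^2(S,T_S(-\log\Delta))$ (see \cite[\S8]{EV}). We need the following case of Hara's theorem, stated in its Serre dual form.

\begin{thm}[\textup{\cite[Corollary 3.8]{Hara}}]\label{Hara}
Let $p>2$, and let $(S,\Delta)$ be a log smooth surface pair that lifts to $W_2(k)$. If $A$ is an ample $\Q$-divisor whose fractional part is supported on $\Delta$, then $H^0(S,\Omega_S(\log\Delta)\otimes\sO_S(-\lceil A\rceil))=0$.
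\end{thm}

\section{Boundary curves and an extension theorem}
In this section we assume $p>5$. We prove one inequality on boundary curves and draw three consequences from it.

\begin{lem}\label{key}
Let $(X,B)$ be dlt, and let $C$ be a component of $B$ such that $(K_X+B)\cdot C\leq0$. Then $L(X,B)\cdot C\leq0$.
\end{lem}
\begin{proof}
Let $f\colon S\to X$ be the minimal resolution, and set $B_S=f_*^{-1}B+\Delta$, $C_S=f_*^{-1}C$ and $L=L(S,B_S)$. The pair $(S,B_S)$ is log smooth. Over the singular points of $X$ on $C$ lie chains $\Gamma_1,\dots,\Gamma_s$. Each chain meets the rest of $B_S$ only once, namely where $C_S$ crosses its first curve (\cite[Section 3.3]{Kol}). Put $r_i=\det\Gamma_i$. The curves of $\Gamma_i$ have coefficients at least $1/r_i$ in $f^*C$, with equality for the last curve.

The divisor $K_S+B_S$ has degree $-1$ on the last curve of $\Gamma_i$ and degree zero on the others. Hence $L\cdot R\leq0$ for all $R\subset\Gamma_i$ by Lemma \ref{residue} (1). Setting $\delta=(K_S+B_S)\cdot C_S$, we also get
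\[
0\geq(K_X+B)\cdot C=\delta-\sum_i 1/r_i.
\]
Since $L(X,B)\cdot C=L\cdot f^*C$, we may assume $L\cdot C_S>0$. Then $C_S$ is not invariant and $L\cdot C_S\leq\delta$.

If $r_i\leq6$, then $L\cdot R\leq-1$ for some $R\subset\Gamma_i$. For otherwise the last curve is invariant, and Lemma \ref{residue} (2) applies to the maximal subchain of invariant curves containing it. This is impossible, as the determinant of that subchain is at most $r_i<p$. It follows that
\[
L(X,B)\cdot C\leq\delta-\sum_{r_i\leq6}1/r_i.
\]
If all $r_i\leq6$, we are done. If some $r_i\geq7$, then $\sum1/r_i\geq\delta\geq\max\{1,s-2\}$ forces $\delta=1$ and $(r_1,\dots,r_s)=(2,2,r)$ up to order. The right-hand side is then zero.
\end{proof}

\begin{prop}[cf.~\textup{\cite[Section 4]{Kaw}}]\label{extension}
Let $(X,B)$ be lc, let $g\colon Y\to X$ be a birational morphism of surfaces, and set $B_Y=g_*^{-1}B+\Exc(g)$. Then $L(Y,B_Y)\geq g^*L(X,B)$.
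\end{prop}
\begin{proof}
The inequality is preserved by pushforward, so we may assume that $g$ is a log resolution. A $(K_Y+B_Y)$-MMP over $X$ factors $g$ into extremal contractions of dlt pairs, followed by a crepant dlt blow-up of $(X,B)$. Lemma \ref{key} applies to every curve contracted by one of these morphisms. The negativity lemma then gives the inequality for each of them.
\end{proof}

\begin{lem}\label{tiger}
Let $X$ be $\Q$-factorial with $\rho(X)=1$.
\begin{enumerate}
\item[\textup{(1)}] If $(X,B)$ is lc, $B\neq0$ and $-(K_X+B)$ is nef, then $L(X,B)$ is not big.
\item[\textup{(2)}] If $X$ is klt and $-(K_X+C)$ is nef for some curve $C$, then $L(X,0)$ is not big.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $g\colon(Y,B_Y)\to(X,B)$ be a dlt blow-up. Lemma \ref{key} applies to all components of $g^*B$. Thus $L(X,B)\cdot B=L(Y,B_Y)\cdot g^*B\leq0$, while $B$ is ample.

(2) By (1), we may assume that the lc threshold $c$ of $C$ is less than one. Let $g\colon Y\to X$ extract a single curve $E$ of discrepancy $-1$ for $(X,cC)$ (\cite[Section 1.4]{Kol}). If $L(X,0)$ is big, then so is $L(Y,E)$ by Proposition \ref{extension}. The divisor $K_Y+E+c\,g_*^{-1}C=g^*(K_X+cC)$ is negative on the extremal ray of $Y$ not spanned by $E$, so this ray can be contracted. By Lemma \ref{fibration}, the contraction $Y\to X'$ is birational. The image $E'$ of $E$ is a curve, $(X',E')$ is lc, and $-(K_{X'}+E')$ is ample. As $L(X',E')$ is big, this contradicts (1).
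\end{proof}

\begin{lem}\label{adjoint}
Let $X$ be klt with $-K_X$ nef and $L(X,0)$ ample, and set $L=L(S,\Delta)$. Then $L$ is big and $|K_S+L|\neq\emptyset$.
\end{lem}
\begin{proof}
Put $D=L(X,0)$. Proposition \ref{extension} gives $L\geq f^*D$, so $L$ is big. Subtracting a suitable small effective exceptional $\Q$-divisor from $f^*D$, we obtain an ample $\Q$-divisor $A$ with $\lceil A\rceil\leq L$. By Theorem \ref{Hara}, the pair $(S,\Delta)$ does not lift to $W_2(k)$. Therefore
\[
H^0(S,\Omega_S(\log\Delta)\otimes\sO_S(K_S))\cong H^2(S,T_S(-\log\Delta))^*\neq0.
\]
On the other hand $|2K_S+\Delta-L|=\emptyset$, because the pushforward $2K_X-D$ is anti-ample. Now twist \eqref{seq} by $K_S$.
\end{proof}

\section{Klt del Pezzo surfaces}
We keep the notation of Subsection \ref{sec:minres}. The first proposition involves no differential forms and no assumption on $p$.

\begin{prop}\label{curves}
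Let $X$ be klt with $\rho(X)=1$ and $-K_X$ ample. Then one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] There is a curve $C$ on $X$ such that $-(K_X+C)$ is nef.
\item[\textup{(b)}] There is a smooth rational curve $C\not\subset\Delta$ on $S$ such that $\Delta+C$ is snc and $\Delta\cdot C\leq2$.
\item[\textup{(c)}] There is a Du Val component of $\Delta$ whose determinant has no prime factor greater than five.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 0.} Assume that all three fail. The surface $S$ is rational. For a divisor $A$ on $S$, put $\deg A=-f^*K_X\cdot A$. The curves of degree zero are the components of $\Delta$. Let $\alpha>0$ be the least degree of any other curve, and let $d=K_X^2=-\deg K_S$. As (a) fails,
\[
0<d<\alpha.
\]
If $\deg A>0$, then $H^2(S,\sO_S(A))=0$, so $h^0(A)\geq\chi(A)=1+\frac12A\cdot(A-K_S)$. In particular,
\begin{equation}\label{gap}
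\chi(A)\leq0\quad\text{whenever}\quad0<\deg A<\alpha.
\end{equation}

\begin{cl}
Let $\Lambda$ be an effective divisor with $d<\deg\Lambda\leq2\alpha$. If $G=K_S+\Lambda$ is orthogonal to all components of $\Lambda$, then $G$ is linearly equivalent to a $(-1)$-curve.
\end{cl}
Indeed, $\chi(G)=1$ and $0<\deg G<2\alpha$. So $G\sim G_0+N$, where $G_0\not\subset\Delta$ is a curve and $N\geq0$ is supported on $\Delta$. We have $G\cdot R\geq0$ for all $R\subset\Delta$, and hence
\[
G\cdot G_0\leq G^2=K_S\cdot G=-\deg G-\sum e_R\,G\cdot R<0.
\]
Thus $G_0^2<0$. Since $K_S\cdot G_0\leq-\deg G_0<0$, the curve $G_0$ is a $(-1)$-curve, and then $N\cdot G_0=0$. Finally $N^2=G\cdot N\geq0$ gives $N=0$. This proves the claim.

\textbf{Step 1.} Among the curves of degree $\alpha$, choose $C$ of least degree with respect to a fixed ample divisor on $S$. Then every member of $|C|$ is a prime divisor. Apply \eqref{gap} to $K_S+C$, and to $K_S+C+\Gamma$ for a connected component $\Gamma$ of $\Delta$. This gives $p_a(C)=0$ and $C\cdot\Gamma\leq1$. So $\Delta+C$ is snc, and $\Delta\cdot C\geq3$ because (b) fails.

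We have $C^2\geq-1$ since $K_S\cdot C<0$. If $C^2\geq1$, then $h^0(C)\geq3$, and some member of $|C|$ contains a given $R\subset\Delta$ with $C\cdot R=1$. If $C^2=0$, then $|C|$ defines a ruling, which has a reducible fiber because $\rho(S)\geq4$. Both are impossible, so $C$ is a $(-1)$-curve.

\textbf{Step 2.} Take any three curves $R_1,R_2,R_3\subset\Delta$ meeting $C$. They lie in distinct connected components of $\Delta$. Write $n_i,e_i$ for their invariants, with $n_1\leq n_2\leq n_3$. Then
\begin{equation}\label{alpha}
0<\alpha=1-\sum e_R\,C\cdot R\leq1-e_1-e_2-e_3,
\end{equation}
so $n_1=2$ by \eqref{coeff}. The claim yields a $(-1)$-curve
\[
C'\sim K_S+2C+R_1+R_2+R_3,
\]
which is disjoint from $C$ and the $R_i$. Intersecting with $K_S$ gives $K_S^2=1-\sum_i(n_i-2)$.

Let $t$ be the sum of $n_R-2$ over all $R\neq R_1,R_2,R_3$. Let $\Delta^+$ be the union of the non-Du Val components of $\Delta$, and $c$ their number. By \eqref{gap},
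\[
0\geq\chi(-K_S-\Delta^+)=1+K_S^2+K_S\cdot\Delta^+-c=2+t-c.
\]
But there are at most $2+t$ curves with $n_R\geq3$. So there are exactly $2+t$, namely $R_2$, $R_3$ and $(-3)$-curves $T_1,\dots,T_t$, and no two of them lie in the same connected component. By \eqref{alpha},
\[
(n_1,n_2,n_3)=(2,3,n)\quad\text{with}\quad n\in\{3,4,5\}.
\]
This holds for any three curves meeting $C$. A fourth such curve would therefore have $n_R\geq3$, contrary to \eqref{alpha}. Hence $\Delta\cdot C=3$. Also, $\Delta$ has $9-K_S^2=n+7$ irreducible components.

\textbf{Step 3.} We show that $\Delta$ has a Du Val component. Otherwise $R_1$ is joined to some $T_j$ by a chain in $\Delta$. Let $\Gamma$ be this chain, with $T_j$ included and $R_1$ removed. For $R\neq R_1,R_2,R_3$ we have
\begin{equation}\label{Cprime}
C'\cdot R=n_R-2+(R_1+R_2+R_3)\cdot R.
\end{equation}
So $C'$ has intersection number one with each end of $\Gamma$ (two if $\Gamma=T_j$), and zero with its other curves. Thus the claim applies to $\Lambda=C'+\Gamma$, which has degree $2\alpha-d$. Since $(K_S+\Lambda)\cdot C=-1$, it gives $K_S+C'+\Gamma\sim C$.

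Intersect this with a curve $R$ of $\Delta$ outside $\Gamma+R_1+R_2+R_3$ and use \eqref{Cprime}. We find that $R$ is a $(-2)$-curve disjoint from $\Gamma+R_1+R_2+R_3$. As there is no Du Val component, there is no such $R$. Hence $\Gamma$ has $n+4$ components and its two ends are disjoint. Then $C'$ satisfies (b), a contradiction.

\textbf{Step 4.} We have
\[
d=K_S^2+\sum e_R(n_R-2)=2-n+e_2+(n-2)e_3+\sum_je_{T_j}.
\]
If $t=0$, then $d\leq e_2+e_3-1<0$. So $t\geq1$. From
\[
\frac4n+\frac{t+1}3-2\leq d<\alpha\leq\frac2n-\frac13
\]
we get $t\leq2$, and $t=1$ if $n=3$. A Du Val component has at most $n+5-t\leq9$ curves, so it is of type $A_6$ because (c) fails. There remain $n-1-t\leq3$ further $(-2)$-curves, and they lie in $\Delta^+$.

Consider a connected component of $\Delta$ formed by a $(-q)$-curve $Q$ and $l\leq3$ curves of self-intersection $-2$. A branch at $Q$ with one, two or three curves contributes $\frac12e_Q$, $\frac23e_Q$, or one of $\frac34e_Q$ and $e_Q$, respectively, to the sum in \eqref{coeff}. Hence
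\[
\frac{q-2}{q-1/2}\leq e_Q\leq\frac{q-2}{q-l/2}\qquad\text{if }l\geq1.
\]
Three cases are left.
\begin{itemize}
\item $n=5$. Since $e_2+e_3<1$, neither $R_2$ nor $R_3$ has a neighbor. So $d=\sum e_{T_j}-\frac{13}{15}$. The sum is at most $\frac23$ if $t=1$, and at most $\frac56$ if $t=2$. Thus $d<0$.
\item $(n,t)=(4,1)$. According as two, one or none of the two further curves lie in the component of $R_3$, the number $d+2=2e_3+e_2+e_{T_1}$ is at most $\frac43+\frac23$, $\frac87+\frac{11}{15}$ or $1+\frac56$. Thus $d\leq0$.
\item $(n,t)=(3,1)$ or $(4,2)$. There is one further curve. If it meets a $(-4)$-curve, then $d=\frac17>\frac2{21}\geq\alpha$. So it meets a $(-3)$-curve. Then $d=\frac1{15}$, and $d\cdot\det\Delta$ is $21$ or $84$. However, $d\cdot\det\Delta$ is a square in $\Q$, because $f^*K_X$ and the components of $\Delta$ form a $\Q$-basis of the unimodular lattice $\operatorname{Pic}(S)$.
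\end{itemize}
Each case is contradictory.
\end{proof}

\begin{prop}\label{delPezzo}
Let $p>5$, and let $X$ be klt with $\rho(X)=1$ and $-K_X$ ample. Then $L(X,0)$ is not big.
\end{prop}
\begin{proof}
Take a counterexample with $\rho(S)$ minimal, and set $L=L(S,\Delta)$. By Lemma \ref{adjoint}, $L$ is big and there exists $W\in|K_S+L|$.

We first show that $L(S,\Delta-R)$ is not big for any $R\subset\Delta$. Suppose that it is, and let $S\to Y$ contract $\Delta-R$. Then $Y$ is klt, $\rho(Y)=2$, and $L(Y,0)$ is big. As $K_Y+e_RR$ is the pullback of $K_X$, the extremal ray not spanned by $R$ is $K_Y$-negative. By Lemma \ref{fibration}, its contraction $Y\to X'$ is birational, so $X'$ is another counterexample. The strict transform on $S$ of the contracted curve is $K_S$-negative. Hence the resolution $S\to X'$ is not minimal, contrary to the choice of $X$.

Consequently, every $R\subset\Delta$ is invariant and $L-R$ is not big. We now rule out the three alternatives of Proposition \ref{curves}.

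Alternative (a) is excluded by Lemma \ref{tiger} (2).

If $C$ is as in (b), then by Lemma \ref{residue} (1) the big divisor $L(S,\Delta+C)$ has non-positive intersection with every component of $\Delta+C$. This is absurd, since $\Delta+C$ supports the effective, nef and big divisor $f^*f_*C$.

Finally, $W$ contains no $R\subset\Delta$, for otherwise $L-R\sim(W-R)-K_S$ would be big. Hence $-K_S\cdot R\leq L\cdot R\leq0$, and $L$ is numerically trivial on each Du Val component. By Lemma \ref{residue} (2), its determinant is divisible by $p$. This excludes (c).
\end{proof}

\begin{cor}\label{negative}
Let $p>5$. If $(X,B)$ is dlt and $K_X+B$ is not pseudo-effective, then $L(X,B)$ is not big.
\end{cor}
\begin{proof}
After a $(K_X+B)$-MMP, we have a Mori fiber space. If its base is a curve, apply Lemma \ref{fibration}. If its base is a point, apply Lemma \ref{tiger} (1) when $B\neq0$, and Proposition \ref{delPezzo} when $B=0$.
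\end{proof}

\section{Klt Calabi-Yau surfaces}\label{sec:CY}
In this section we treat the only case that requires $p>19$.

\begin{prop}\label{CY}
Let $p>19$, and let $X$ be klt with $K_X\equiv0$. Then $L(X,0)$ is not big.
\end{prop}
\begin{proof}
\textbf{Step 0.} Suppose that $L(X,0)$ is big. By abundance, $K_X$ has finite order $I$ in the class group. Write $I=p^aI'$ with $p\nmid I'$. The cyclic cover of degree $I'$ defined by $p^aK_X$ is tame and \'etale in codimension one, so it is klt and is again a counterexample. We may thus assume that $I$ is a power of $p$.

A curve $C$ on $X$ with $C^2<0$ spans a $(K_X+\varepsilon C)$-negative extremal ray, and contracting it preserves our assumptions. So we may also assume that every curve on $X$ is nef. Then $L(X,0)$ is ample. By Lemma \ref{adjoint}, $L=L(S,\Delta)$ is big and there exists $W\in|K_S+L|$.

\textbf{Step 1.} Assume $I=1$. Then $X$ is canonical and $K_S\sim0$, so $S$ is an abelian or a K3 surface \cite{BM}. On an abelian surface, $\Delta=0$ and the trivial bundle $\Omega_S$ contains no big line bundle. On a K3 surface, $W$ gives a non-zero section of $\Omega_S(\log\Delta)$. Its residues $a_R$ are not all zero, because $H^0(S,\Omega_S)=0$ by \cite{RS}. They satisfy $\sum a_Rc_1(R)=0$ in $H^1(S,\Omega_S)$, so $p$ divides $\det\Delta$. Hence $\Delta$ contains a chain $A_m$ with $m\geq p-1\geq22$. This contradicts $\rho(S)\leq b_2(S)=22$.

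\textbf{Step 2.} From now on $I>1$. Then $X$ is not canonical, since otherwise $12K_S\sim0$ by \cite{BM}. So $\Delta^\#=\sum e_RR\equiv-K_S$ is non-zero, and $S$ is rational. Let $\Delta^+=\Supp\Delta^\#$.

For $R\subset\Delta^+$, the divisor $K_S+\Delta-R$ is numerically equivalent to an exceptional divisor with a negative coefficient, so it is not pseudo-effective. By Corollary \ref{negative}, $L(S,\Delta-R)$ is not big. Therefore
\begin{equation}\label{plus}
R\text{ is invariant and }L-R\text{ is not big, for every }R\subset\Delta^+.
\end{equation}

Write $IK_X=\divi h$. The function $h$ is not a $p$-th power, so $dh/h$ is a non-zero section of $\Omega_S(\log\Delta)$. Pushing forward to $X$ shows that $|K_S+\Delta-L|$ and $|K_S+\Delta|$ are empty. By \eqref{seq}, the first fact gives $|L|\neq\emptyset$. The second shows that all global sections of $\Omega_S(\log\Delta)$ are closed.

\textbf{Step 3.} We show that every $Z\in|L|$ is disjoint from $\Delta^+$. Rescale $\omega$ so that $L(S,\Delta)=Z$; then $\omega$ is closed. Suppose that $Z$ meets $\Delta^+$. Since $Z\cdot R\leq0$ for $R\subset\Delta^+$, it contains a whole connected component of $\Delta^+$, and hence a curve $R_0$ with $n_{R_0}\geq3$.

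The divisor $P=f^*f_*Z$ is nef and big, and $P\leq Z$ by Proposition \ref{extension}. Set $\Sigma=\Supp P$. Each curve of $\Delta$ is contained in $\Sigma$ or disjoint from it. Bigness of an effective divisor depends only on its support. So \eqref{plus} shows that the curves of $\Delta^+$ have multiplicity at most one in $Z$, that $R_0\subset\Sigma$, and that $\Sigma-R_0$ is negative semi-definite.

In fact $\Sigma-R_0$ is negative definite. Otherwise it supports an effective divisor $F\neq0$ orthogonal to all its components. Then $F$ is nef, $F^2=0$, and $F\cdot R_0>0$ because $F\cdot P>0$. So $K_S\cdot F=-e_{R_0}R_0\cdot F<0$, and $F$ is numerically proportional to the fibers of a ruling. Replace $F$ by a general fiber. Then $\Delta\cdot F=R_0\cdot F=2/e_{R_0}\leq6<p$, so $\Delta+F$ is snc. Lemma \ref{residue} (1) now gives the contradiction
\[
0<R_0\cdot F\leq Z\cdot F\leq\max\{0,\,R_0\cdot F-2\}.
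\]

Let $C\subset\Sigma$ be a curve not in $\Delta$. As $f^*f_*C$ is nef, its support contains $R_0$, so $C$ meets $\Delta^+$. Thus $C$ is a $(-1)$-curve and
\begin{equation}\label{one}
\sum e_R\,C\cdot R=1.
\end{equation}
In a negative definite configuration, two $(-1)$-curves cannot meet. So these curves $C$ are pairwise disjoint. Applying the same remark after successive contractions, we see that each Du Val component in $\Sigma$ is a chain meeting the rest of $\Sigma$ just once, transversally and at an end.

Let $\sigma\colon\hat S\to S$ be the minimal log resolution of $\Sigma$. Let $\hat\Delta$ be the reduced preimage of $\Sigma\cup\Delta$, and set $\hat Z=L(\hat S,\hat\Delta)\geq\sigma^*Z$. Since $\hat Z\cdot\sigma^*P>0$, some curve $E\subset\sigma^{-1}(\Sigma)$ has $\hat Z\cdot E>0$. By Lemma \ref{residue} (1), $E$ is not invariant and meets $\hat\Delta-E$ at least three times. In particular, it is not the strict transform of a curve of $\Delta$. At the generic point of $E=\{u=0\}$, write $\omega=u^\mu\omega_0$, where $\mu>0$ is the multiplicity of $E$ in $\hat Z$. The form $\omega_0$ is regular there and non-zero on $E$. So $d\omega=0$ forces $p\mid\mu$. We obtain a contradiction by showing $\mu\leq8$. Recall that $e_R\leq\frac12$ implies $n_R\leq4$.
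\begin{itemize}
\item Suppose that $E$ is the strict transform of a curve $C$ as above. By \eqref{one}, $C$ meets some $R\subset\Delta^+$ with $e_R\leq\frac12$. Then $0\geq Z\cdot R\geq\mu-n_R$, so $\mu\leq4$.
\item Suppose that $\sigma(E)$ is a point. There, a curve $C$ is either tangent to some $R\subset\Delta^+$, or transversal to two curves of $\Delta^+$. In the latter case let $R$ be one with the smaller $e_R$. In both cases $e_R\leq\frac12$ by \eqref{one}. Only the last exceptional curve over the point has three neighbors, so it is $E$, and it meets the strict transform $\hat R$. The number of blow-ups centered on $R$ and its strict transforms is at most $\sum_C C\cdot R\leq(Z-R)\cdot R\leq n_R$. Hence $0\geq\hat Z\cdot\hat R\geq\mu-2n_R$, so $\mu\leq8$.
\end{itemize}

\textbf{Step 4.} A pencil has a member through every point, so Step 3 shows that $|L|$ consists of a single divisor $Z$. Remove the common part of $Z$ and $W$. We obtain effective divisors $Z'$ and $W'\sim K_S+Z'$ without common components, and $Z'\neq0$ as $S$ is rational. By Step 3, $K_S$ is numerically trivial on $Z'$, so $Z'$ is nef. From $1=h^0(Z')\geq1+\frac12Z'^2$ we get $Z'^2=Z'\cdot W'=0$. Thus the linearly equivalent divisors $IZ'$ and $IW'+I\Delta^\#$ are disjoint. They define an elliptic fibration of $S$.

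Let $S\to S_0$ be its relatively minimal model, which is an isomorphism near $Z'$. Since $S_0$ is rational, its fibers are the members of $|-mK_{S_0}|$ for some $m\geq1$. There is no multiple fiber if $m=1$, and exactly one if $m>1$ (\cite[Proposition 2.2]{CD}). As $Z'^2=0$ and $h^0(Z')=1$, the support of $Z'$ must be that of a multiple fiber. So $m>1$.

The image $\Delta_0$ of $\Delta^\#$ is disjoint from this fiber and numerically equivalent to $-K_{S_0}$. Hence $\Delta_0=\sum c_jF_j$ for non-multiple fibers $F_j$, with $\sum c_j=1/m$. Since $I\Delta_0$ is integral, so are the numbers $Ic_j$. Thus $m$ divides $I$, and $m\geq p$.

By Kodaira's list, a non-multiple fiber has multiplicity at most $11$ at each point. So $\Delta_0$ has multiplicity less than one everywhere, and any blow-up gives a negative coefficient in its crepant pullback. Since $\Delta^\#\geq0$, we conclude that $S=S_0$. But the fibers of $S_0$ contain no curve of self-intersection at most $-3$, whereas $\Delta^+$ does. This contradiction completes the proof.
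\end{proof}

\section{The Bogomolov-Sommese vanishing theorem}
\begin{proof}[Proof of Theorem \ref{main}]
The pair $(X,\lfloor B\rfloor)$ is again lc (\cite[Proposition 7.2]{Gra21}), so we may take $B$ reduced. For $i=0$, a divisor $D$ with $\kappa(X,D)>0$ has $|-D|=\emptyset$. For $i\geq2$ the statement is empty. It remains to show that $L(X,B)$ is not big for any $\omega$.

In case (3), the MMP and abundance make $K_X+B$ semiample, and Lemma \ref{fibration} applies to its Iitaka fibration.

In cases (1) and (2), Proposition \ref{extension} allows us to pass to a dlt blow-up. In case (1), the divisor $K_X+B$ is not pseudo-effective by abundance, and we apply Corollary \ref{negative}.

In case (2), the MMP and abundance reduce us to a dlt pair with $K_X+B\equiv0$. If $B=0$, we apply Proposition \ref{CY}. If $B\neq0$, a $K_X$-MMP ends with a Mori fiber space $X'$. The image $B'$ of $B$ is non-zero, the pair $(X',B')$ is lc, and $K_{X'}+B'\equiv0$. We conclude by Lemma \ref{fibration} or Lemma \ref{tiger} (1).

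The optimality of the bounds in (1) and (3) is shown in the next section.
\end{proof}

\section{Sharpness of Theorem \ref{main}}
The first example compactifies the $E_8$-singularity on which the extension theorem fails in characteristic five (cf.~\cite{Gra21}).

\begin{eg}
Let $p=5$, and let $X=\{y^2=x^3+z^5\}\subset\PP(1,6,10,15)$, with coordinates $w,z,x,y$. The chart $w=1$ has a single singular point, a rational double point of type $E_8$. Along the ample curve $H=\{w=0\}$, the surface is the quotient of a smooth variety by $\mathbb{G}_m$ acting with finite stabilizers, so its singularities there are toric. Thus $X$ is klt.

On the smooth locus of the chart, $\omega=dx/y=2\,dy/(3x^2)$ is regular and $\omega\wedge dz$ vanishes nowhere. These forms have weights $-5$ and $1$. The function $u=y/(xz)$ has weight $-1$ and is a local equation of $H$ at its generic point. Hence
\[
\omega=u^5(\theta+g\,du/u),\qquad\omega\wedge dz=u^{-2}\,du\wedge\theta',
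\]
where $g$ is a rational function and $\theta,\theta'$ are rational one-forms on $H$. It follows that $L(X,0)\geq4H$ and $K_X\sim-2H$. So Theorem \ref{main} (1) fails for $p=5$.
\end{eg}

\begin{eg}[cf.~\textup{\cite[Section 6]{Kaw}}]
Let $p=3$. Raynaud \cite{Ray} constructed a smooth surface $X$ with $\kappa(X,K_X)=1$ and an ample divisor $A$ such that $H^1(X,\sO_X(-A))\neq0$. Replacing $A$ by a suitable $p^eA$, we may assume that also $H^1(X,\sO_X(-pA))=0$. Twisting the exact sequence $0\to\sO_X\to F_*\sO_X\xrightarrow{d}F_*\Omega_X$ by $-A$, where $F$ is the Frobenius morphism, we obtain $H^0(X,\Omega_X\otimes\sO_X(-pA))\neq0$. So Theorem \ref{main} (3) fails for $p=3$.
\end{eg}

\end{document}
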